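\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\link}{{\rm link}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\sm}{{\smallsetminus}}

\begin{document}
\title{The $\gamma$-vectors of flag 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The face numbers of a three-dimensional homology sphere are determined by two
integers $\gamma_1$ and $\gamma_2$. Gal conjectured in 2005 that if the sphere
is flag and $\gamma_2 > (\gamma_1 - 1)^2/4$, then it is the join of two cycles.
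This was known for spheres with sufficiently many vertices. We prove the
conjecture in full. Combined with a theorem of Davis and Okun and a construction
of Gal, this gives a complete characterization of the face vectors of flag
3-spheres and of flag simplicial 4-polytopes. An application to local
$\gamma$-vectors is included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper determines the face vectors of flag triangulations of the
three-dimensional sphere. Without the flag condition, the corresponding problem
was solved by Walkup \cite{Wa70} in 1970. For flag spheres the natural
coordinates are those of the $\gamma$-vector, introduced by Gal \cite{Ga05}
(definitions are collected in Section~\ref{sec:back}). A 3-dimensional homology
sphere $\Delta$ with $n$ vertices and $m$ edges has $2(m-n)$ triangles and $m-n$
facets. Its $\gamma$-vector is $(1, \gamma_1, \gamma_2)$, where
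\begin{equation} \label{eq:gamma}
  \gamma_1 (\Delta) \ = \ n - 8, \qquad \gamma_2 (\Delta) \ = \ m - 5n + 16.
\end{equation}

Most work on $\gamma$-vectors of flag spheres concerns inequalities. Examples are
nonnegativity \cite{Ga05}, bounds of Kruskal--Katona type \cite{NP11} and
monotonicity under subdivision \cite{PRW08}, which was established in dimensions
three and four by Athanasiadis \cite{At12}. The aim behind them is a
characterization of the vectors which occur, in the spirit of the $g$-theorem. In
dimension at most two this is trivial. In dimension four, the pairs $(\gamma_1,
\gamma_2)$ which occur are exactly the pairs of nonnegative integers with
$\gamma_2 \le \gamma_1^2/4$ \cite{Ga05, MN14}. In dimension three these
conditions are still necessary, by results of Davis and Okun \cite{DO01} and Gal
\cite{Ga05}, but they are not sufficient.

The join of a cycle on $p+4$ vertices with a cycle on $q+4$ vertices has
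$(\gamma_1, \gamma_2) = (p+q, pq)$. Gal constructed flag 3-spheres realizing all
pairs with $0 \le \gamma_2 \le (\gamma_1 - 1)^2/4$ and predicted that beyond this
range there is nothing except joins.

\begin{conjecture}[{Gal \cite[Section 3.2]{Ga05}}] \label{conj:gal}
  Every flag homology 3-sphere with $\gamma_2 > (\gamma_1 - 1)^2/4$ is the join
  of two cycles.
\end{conjecture}

The closest earlier result is due to Adamaszek and Hladk\'y \cite{AH15}. Using
supersaturation and stability methods from extremal graph theory, they proved the
conclusion of Conjecture~\ref{conj:gal} for all flag triangulations of closed
3-manifolds with sufficiently many vertices. Zheng \cite{Zh17} proved, for every
number of vertices, that the largest value of $\gamma_2$ is attained only by the
join of two cycles of nearly equal length. To our knowledge,
Conjecture~\ref{conj:gal} itself has remained open. Our main result settles it.

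\begin{theorem} \label{thm:main}
  If a flag homology 3-sphere is not the join of two cycles, then $\gamma_2 \le
  (\gamma_1 - 1)^2/4$. Equivalently, if it has $n$ vertices, then it has at most
  $(n^2 + 2n + 17)/4$ edges.
\end{theorem}

This supplies the missing part of the following characterization.

\begin{theorem} \label{thm:char}
  For integers $x, y$, the following are equivalent:
  \begin{itemize}
    \item[(i)] $(1,x,y)$ is the $\gamma$-vector of a flag homology 3-sphere;
    \item[(ii)] $(1,x,y)$ is the $\gamma$-vector of the boundary complex of a
    flag simplicial 4-polytope;
    \item[(iii)] $x \ge 0$ and either $0 \le y \le (x-1)^2/4$, or $y = p(x-p)$
    for some integer $0 \le p \le x$.
  \end{itemize}
\end{theorem}

Thus the face vectors of flag spheres are now known in all dimensions up to four.
Theorem~\ref{thm:main} will be deduced from a sharper statement, which takes the
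maximum vertex degree into account and is better suited to induction.

\begin{theorem} \label{thm:degree}
  Let $\Delta$ be a flag homology 3-sphere which is not the join of two cycles,
  and let $b+6$ be the maximum degree of a vertex of $\Delta$. Then there exist
  integers $p, q \ge 0$ such that
  \[ p + q \, = \, \gamma_1(\Delta) - 1, \qquad p \, \ge \, b - 1, \qquad
     \gamma_2(\Delta) \, \le \, pq. \]
\end{theorem}

The proof is elementary and involves no computer calculation. It starts by
choosing a vertex of maximum degree and counting edges at its non-neighbors. This
is a classical approach to Tur\'an's theorem, applied to flag complexes by
Frohmader \cite{Fr08}. The non-neighbors of a vertex in a flag sphere have been
studied by Labb\'e and Nevo \cite{LN17} and by Chudnovsky and Nevo \cite{CN19}.
They induce an acyclic complex, and our argument is governed by the block
structure of its graph. A bridge of this graph can be contracted, as in the work
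of Lutz and Nevo \cite{LuN16}, and induction applies. If there is no bridge, then
either the graph has many edges, or it contains a triangle which forces many
edges of $\Delta$ to be missing.

The paper is arranged as follows. Section~\ref{sec:back} fixes terminology and
records basic facts about links, edge subdivisions and edge contractions.
Section~\ref{sec:max} sets up the count at a vertex of maximum degree and treats
two special situations. Section~\ref{sec:blocks} treats the remaining one and
proves Theorems~\ref{thm:degree} and~\ref{thm:main}. Section~\ref{sec:char}
proves Theorem~\ref{thm:char} and applies it to the local $\gamma$-vectors of
\cite{At12}. Section~\ref{sec:rem} describes the limits of the method.

\section{Flag complexes, links and $\gamma$-vectors}
\label{sec:back}

This section gathers the background which will be needed. We fix a field $\kk$
throughout.

\subsection{Flag homology spheres}
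Simplicial complexes are finite and abstract. A complex is \emph{flag} if every
set of pairwise adjacent vertices is a face. In a flag complex, the link of a face
is the subcomplex induced on the common neighbors of its vertices, and is again
flag. A \emph{homology sphere} is a complex in which the link of every face,
including the empty one, has the homology over $\kk$ of a sphere of its own
dimension. The $\gamma$-vector of a $(d-1)$-dimensional homology sphere is defined
by writing its $h$-polynomial as $\sum_i \gamma_i \, t^i (1+t)^{d-2i}$. We will
only use the case $d=4$, which is given by~(\ref{eq:gamma}).

We identify a set $W$ of vertices with the subgraph it induces. We write $e(W)$
for the number of edges of this subgraph and $\deg_W (w)$ for the number of
neighbors of $w$ in $W$. A \emph{non-neighbor} of a vertex $v$ is a vertex which
is distinct from $v$ and not adjacent to it.

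A homology sphere of dimension two is a triangulation of the 2-sphere. Hence a
homology 3-sphere is a triangulation of a closed connected 3-manifold. The
following standard facts will be used freely.

\begin{lemma} \label{lem:basic}
  \begin{itemize}
    \item[(i)] In a flag homology 3-sphere, the link of every vertex is a flag
    2-sphere, the link of every edge is an induced cycle with at least four
    vertices, every triangle has exactly two common neighbors, and no five
    vertices are pairwise adjacent.
    \item[(ii)] A flag 2-sphere with $r$ vertices has $3r-6$ edges and $2r-4$
    triangles. Moreover, $r \ge 6$ and the link of each vertex is an induced
    cycle with at least four vertices.
    \item[(iii)] The non-neighbors of a vertex in a flag homology sphere induce a
    nonempty subcomplex which is acyclic over $\kk$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Parts (i) and (ii) follow from the definitions and Euler's formula. For (iii),
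  a vertex and its neighbors induce a cone, so Alexander duality applies.
\end{proof}

For an edge $\varepsilon$ of a flag homology 3-sphere, we let $g(\varepsilon) + 4$
be the number of vertices of its link. Applying Lemma~\ref{lem:basic}~(iii) to the
link of an endpoint $w$ of $\varepsilon$ shows that
\begin{equation} \label{eq:gbound}
  0 \ \le \ g(\varepsilon) \ \le \ \deg(w) - 6.
\end{equation}

\subsection{Edge subdivisions and contractions}
The \emph{subdivision} of an edge is the stellar subdivision on that edge. The
\emph{contraction} $\Delta/\varepsilon$ is obtained from $\Delta$ by identifying
the two endpoints of $\varepsilon$. The next lemma is well known; see \cite{Ga05,
LuN16}.

\begin{lemma} \label{lem:moves}
  Let $\varepsilon$ be an edge of a flag homology 3-sphere $\Delta$.
  \begin{itemize}
    \item[(i)] Subdividing $\varepsilon$ gives a flag homology 3-sphere. It
    increases $\gamma_1$ by one and $\gamma_2$ by $g(\varepsilon)$.
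    \item[(ii)] If $\varepsilon$ lies in no induced 4-cycle, then
    $\Delta/\varepsilon$ is a flag homology 3-sphere. The contraction decreases
    $\gamma_1$ by one and $\gamma_2$ by $g(\varepsilon)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Each operation changes the number of vertices by one and the number of edges by
  $g(\varepsilon) + 5$, which gives the numerical claims. Edge subdivisions
  preserve the homeomorphism type and flagness \cite[Section 5.3]{CD95}.

  For (ii), let $\varepsilon = \{w, w'\}$. By flagness we have $\link(w) \cap
  \link(w') = \link(\varepsilon)$. Contracting an edge with this property in a PL
  manifold preserves the PL homeomorphism type \cite{Ne07}. To check flagness,
  consider a clique of $\Delta/\varepsilon$ which contains the new vertex. Each of
  its other vertices is adjacent in $\Delta$ to $w$ or to $w'$. If one of them were
  adjacent only to $w$ and another only to $w'$, then $\varepsilon$ would lie in an
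  induced 4-cycle. So all are adjacent to $w$, or all to $w'$, and the clique is a
  face.
\end{proof}

\section{Vertices of maximum degree}
\label{sec:max}

In this section and the next, $\Delta$ is a flag homology 3-sphere with vertex set
$V$ and maximum vertex degree $b+6$. We set
\[ a \, = \, \gamma_1 (\Delta) - b, \qquad K \, = \, ab - \gamma_2(\Delta), \]
so that $|V| = a + b + 8$. The conclusion of Theorem~\ref{thm:degree} will follow
whenever $K \ge \min(a,b)$.

For $w \in V$ let $\delta(w) = b + 6 - \deg(w) \ge 0$. For $W \subseteq V$ let
$\delta(W) = \sum_{w \in W} \delta(w)$ and
\[ s(W) \ = \ \delta(W) + e(W) - |W|. \]

\begin{definition}
  A nonempty set $Z \subseteq V$ is \emph{tight} if it induces a tree and
  $\delta(Z) = 0$.
\end{definition}

If $Z$ is connected, then $s(Z) = -1$ when $Z$ is tight and $s(Z) \ge 0$
otherwise. For $X \subseteq W \subseteq V$, sorting the edges of $W$ according to
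whether they meet $X$ gives
\begin{equation} \label{eq:split}
  s(W) \ = \ \sum_{w \in X} \big( \delta(w) + \deg_W (w) \big) \, - \, e(X) \, - \,
  |X| \, + \, \sum_Z s(Z),
\end{equation}
where $Z$ ranges over the connected components of $W \sm X$.

\subsection{Edges with a long link}
By (\ref{eq:gbound}) we have $g(\varepsilon) \le b$ for every edge. We first deal
with the case of equality.

\begin{proposition} \label{prop:long}
  If $g(\varepsilon) = b$ for some edge $\varepsilon$, then either $\Delta$ is the
  join of two cycles or $K \ge b$.
\end{proposition}

\begin{proof}
  Let $C$ be the link of $\varepsilon$, an induced cycle with $b+4$ vertices, and
  let $U$ be the set of the other $a+4$ vertices. The number of edges of $\Delta$
  equals
  \[ (b+4) + \sum_{w \in U} \deg(w) - e(U) \ = \ (b+4) + (a+4)(b+6) - \delta(U) -
     e(U). \]
  Substituting in (\ref{eq:gamma}), we get $K = s(U)$. The link of every edge of
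  $C$ is a cycle contained in $U$.

  Suppose first that $U$ contains no triangle. Let $y', y, y''$ be consecutive
  vertices of $C$. Every triangle in the link of $y$ then contains $y'$ or $y''$.
  An edge of $\link(\{y,y'\})$ lies in two triangles of $\link(y)$, so the second
  of them contains $y''$. Hence the cycles $\link(\{y,y'\})$ and $\link(\{y,y''\})$
  coincide. It follows that all edges of $C$ have the same link $C'$. The closed
  3-manifold $C \ast C'$ is a subcomplex of the connected 3-manifold $\Delta$, and
  so it equals $\Delta$.

  Now let $T \subseteq U$ be a triangle. For $w \in U$, let $\nu(w)$ be the number
  of vertices of $C$ not adjacent to $w$. Then $\nu(w) = \delta(w) + \deg_U(w) - 2$
  and (\ref{eq:split}) becomes
  \[ K \ = \ \sum_{w \in T} \nu(w) \, + \, \sum_Z s(Z), \]
  where $Z$ ranges over the components of $U \sm T$. Suppose that $t$ of the two
  common neighbors of $T$ lie in $U$. All but $2-t$ vertices of $C$ fail to be
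  adjacent to some vertex of $T$, so the first sum is at least $b + 2 + t$. It
  remains to show that at most $2+t$ components are tight.

  At most $t$ components contain a common neighbor of $T$. In any other tight
  component, choose a vertex $w$ with at most one neighbor in that component. Then
  $\delta(w) = 0$ and $\deg_U (w) \le 3$, so $\nu(w) \le 1$. Thus $w$ lies in the
  links of at least $b+2$ of the $b+4$ edges of $C$. On the other hand, the link
  of an edge of $C$ is an induced cycle of length at least four. It stays connected
  when the vertices of the clique $T$ are deleted, and hence meets only one
  component of $U \sm T$. So there are at most $(b+4)/(b+2) \le 2$ tight components
  of this kind.
\end{proof}

\subsection{The non-neighbors of a vertex}
From now on, we fix a vertex $v$ of degree $b+6$. We let $Y$ be its link and $P$
be the set of its non-neighbors. Thus $Y$ is a flag 2-sphere with $b+6$ vertices
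and $2b+8$ triangles, and $|P| = a+1$. By Lemma~\ref{lem:basic}~(iii), we have $a
\ge 0$ and the complex induced on $P$ is acyclic. The same lemma, applied to the
link of a vertex $y$ of $Y$, shows that the neighbors of $y$ in $P$ form a
connected set.

Every triangle of $Y$ has exactly one common neighbor besides $v$. This vertex
lies in $P$, and we say that the triangle \emph{faces} it. For $w \in P$, we let
$\mu(w)$ be the number of vertices of $Y$ not adjacent to $w$, so that
\begin{equation} \label{eq:mu}
  \mu(w) \ = \ \delta(w) + \deg_P (w).
\end{equation}

\begin{lemma} \label{lem:count}
  We have
  \begin{equation} \label{eq:K}
    K \ = \ \delta(P) + e(P) - a \ \ge \ 0.
  \end{equation}
  Moreover, let $X \subseteq P$ be an edge or a triangle and let $z$ be the number
  of tight components of $P \sm X$. Then
  \begin{equation} \label{eq:KX}
    K \ \ge \ \sum_{w \in X} \mu(w) \, - \, z \, - \,
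    \begin{cases} 2, & \text{if $X$ is an edge,} \\
                  5, & \text{if $X$ is a triangle.} \end{cases}
  \end{equation}
\end{lemma}

\begin{proof}
  There are $b+6$ edges at $v$, there are $3b+12$ edges in $Y$, and there are
  $(a+1)(b+6) - \delta(P) - e(P)$ edges which meet $P$. Substituting in
  (\ref{eq:gamma}) gives the equality in (\ref{eq:K}). The inequality holds because
  $P$ is connected. Since $K = s(P) + 1$, the second statement follows from
  (\ref{eq:split}) and (\ref{eq:mu}).
\end{proof}

Recall that a \emph{bridge} of a connected graph is an edge whose removal
disconnects it.

\begin{proposition} \label{prop:bridge}
  A bridge of $P$ lies in no induced 4-cycle of $\Delta$.
\end{proposition}

\begin{proof}
  Let $\{w_1, w_2\}$ be a bridge and let $P_1 \ni w_1$ and $P_2 \ni w_2$ be the two
  components left by its removal. The neighbors in $P$ of a vertex of $Y$ form a
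  connected set. Therefore:
  \begin{itemize}
    \item[$(\ast)$] a vertex of $Y$ which has neighbors in both $P_1$ and $P_2$ is
    adjacent to both $w_1$ and $w_2$.
  \end{itemize}
  Suppose that $(w_1, w_2, r_2, r_1)$ is an induced 4-cycle. Each $r_j$ lies in
  $P_j$ or in $Y$. They cannot both lie in $P$, since then $\{r_1, r_2\}$ would be a
  second edge between $P_1$ and $P_2$. If $r_1$ lies in $Y$ and $r_2 \in P_2$, then
  $r_1$ violates $(\ast)$, and the opposite case is symmetric. Finally, suppose that
  both lie in $Y$. A triangle of $Y$ containing $\{r_1, r_2\}$ faces some vertex of
  $P$, say of $P_1$. Then $r_2$ violates $(\ast)$.
\end{proof}

\section{Blocks and ears}
\label{sec:blocks}

This section proves Theorems~\ref{thm:degree} and~\ref{thm:main}. We keep the
notation of Section~\ref{sec:max}. The main step is the following statement.

\begin{proposition} \label{prop:nobridge}
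  If $P$ has no bridge, then $K \ge \min(a,b)$.
\end{proposition}

For $a = 0$ this is contained in (\ref{eq:K}). Until the proposition is proved, we
assume that $a \ge 1$ and that $P$ has no bridge. The \emph{blocks} of $P$ are its
maximal 2-connected subgraphs. Each has at least three vertices, two blocks share
at most one vertex, every cycle lies in one block, and
\begin{equation} \label{eq:blocks}
  \sum_Q e(Q) \, = \, e(P), \qquad \sum_Q \, (|Q| - 1) \, = \, a,
\end{equation}
where the sums range over all blocks.

\begin{lemma} \label{lem:block}
  Let $Q$ be a block of $P$. Every edge of $Q$ lies in a triangle of $Q$, and $e(Q)
  \ge 2|Q| - 3$. Suppose that equality holds and let $X$ be an edge or a triangle
  of $Q$. Then the vertices of $Q$ can be ordered, starting with those of $X$, so
  that each vertex outside $X$ has exactly two earlier neighbors and these two are
  adjacent.
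\end{lemma}

\begin{proof}
  The complex induced on $P$ is acyclic, so the cycle space of the graph $P$ over
  $\kk$ is spanned by triangles. This space is the direct sum of the cycle spaces
  of the blocks, and hence the same holds for $Q$.

  We claim that for every partition of the edges of $Q$ into two nonempty classes,
  some triangle has edges in both. Otherwise, restricting an element of the cycle
  space to one class would give another element of the cycle space. But $Q$ is
  2-connected, so some simple cycle meets both classes. Its restriction to one
  class is supported on a nonempty union of paths, which is a contradiction.

  In particular, every edge lies in a triangle. The claim also shows that $Q$ can
  be built from $X$ by repeatedly adding a triangle which has one edge already
  present and another not yet present. A step adds either one vertex and two edges,
  or no vertex and at least one edge. Since $e(X) = 2|X| - 3$, we get $e(Q) \ge
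  2|Q| - 3$. In the case of equality every step is of the first kind, which gives
  the required order.
\end{proof}

\begin{definition}
  A block $Q$ is \emph{thin} if $e(Q) = 2|Q| - 3$. An \emph{ear} is a vertex $w \in
  P$ with $\delta(w) = 0$ which has exactly two neighbors in $P$, these two being
  adjacent.
\end{definition}

\begin{lemma} \label{lem:earexists}
  Let $X$ be an edge or a triangle of a thin block $Q$. Every tight component $Z$
  of $P \sm X$ contains an ear which lies in a thin block.
\end{lemma}

\begin{proof}
  Suppose first that $Z$ meets $Q$. No vertex of $Z \cap Q$ belongs to a second
  block. Indeed, such a block would be disjoint from $X$ and hence contained in the
  tree $Z$. Therefore $Z \subseteq Q$, and all neighbors in $P$ of the vertices of
  $Z$ lie in $Q$. Let $w$ be the last vertex of $Z$ in the order given by
  Lemma~\ref{lem:block}. A later neighbor of $w$ would belong to $Z$, so there is
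  none. Thus $w$ is an ear.

  Suppose now that $Z$ is disjoint from $Q$. Exactly one vertex $u \in X$ has
  neighbors in $Z$, since two such vertices would give a cycle through an edge of
  $Q$ and a vertex of $Z$. Every edge of $P$ lies in a triangle and $Z$ is a tree.
  It follows that $|Z| \ge 2$ and that $u$ is adjacent to all vertices of $Z$. Hence
  $Z \cup \{u\}$ is a thin block and every leaf of $Z$ is an ear.
\end{proof}

The next two lemmas estimate the sum in (\ref{eq:KX}).

\begin{lemma} \label{lem:triangle}
  For every triangle $T \subseteq P$ we have $\sum_{w \in T} \mu(w) \ge b+5$.
\end{lemma}

\begin{proof}
  Each of the $b+6$ vertices of $Y$ contributes at least one to the sum, unless it
  is a common neighbor of $T$. So we may assume that both common neighbors of $T$
  lie in $Y$, and we need to find a vertex of $Y$ which contributes at least two.

  Let $y_0$ be a common neighbor of $T$. For each edge $\varepsilon \subset T$, the
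  triangle $\varepsilon \cup \{y_0\}$ has only one common neighbor outside $T$.
  Hence at most three neighbors of $y_0$ in $Y$ are adjacent to two or more vertices
  of $T$. Since $y_0$ has at least four neighbors in $Y$, the proof follows.
\end{proof}

\begin{lemma} \label{lem:ear}
  Let $w$ be an ear, with neighbors $u, u' \in P$.
  \begin{itemize}
    \item[(i)] At least $b+2$ triangles of $Y$ face $w$.
    \item[(ii)] We have $\mu(u) + \mu(u') \ge b+3$. If equality holds, then every
    triangle of $Y$ faces $w$, $u$ or $u'$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The link $S$ of $w$ is a flag 2-sphere with $b+6$ vertices. Two of them are $u$
  and $u'$, and the other $b+4$ lie in $Y$. So exactly two vertices $y_1, y_2$ of
  $Y$ are not adjacent to $w$.

  Let $t_1, t_2$ be the two common neighbors of $u$ and $u'$ in $S$. The neighbors
  of $u$ in $S$, other than $u'$, form an induced path $A$ from $t_1$ to $t_2$ with
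  at least one interior vertex. The neighbors of $u'$, other than $u$, form another
  such path $A'$. These paths meet only at their endpoints and form a cycle $L$. Let
  $i$ be the number of vertices of $S$ outside $L \cup \{u, u'\}$. Then $L$ has
  $b+4-i$ vertices, and $b+6-i$ triangles of $S$ contain $u$ or $u'$. The other
  $b+2+i$ triangles of $S$ lie in $Y$ and face $w$. This proves~(i).

  Let $j$ be the number of non-adjacent pairs with one member in $\{u, u'\}$ and the
  other in $\{y_1, y_2\}$. Each of the $b+2-i$ interior vertices of $A$ and $A'$ is
  adjacent to exactly one of $u, u'$. The $i$ vertices counted above are adjacent to
  neither. Therefore
  \[ \mu(u) + \mu(u') \ = \ b + 2 + i + j. \]
  We have to show that $i + j \ge 1$, and that every triangle of $Y$ faces $w$, $u$
  or $u'$ when $i + j = 1$.

  The triangles facing $w$ form a disk $R$ with boundary $L$. This disk is the
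  subcomplex of $Y$ induced on all vertices except $y_1, y_2$. The other triangles of
  $Y$ form a disk $R'$ with boundary $L$ and interior vertices $y_1, y_2$. Since $R$
  is induced, every interior edge of $R'$ contains $y_1$ or $y_2$. The vertices $y_1$
  and $y_2$ are adjacent, for otherwise both would have link $L$ in the disk $R'$.
  Their two common neighbors in $Y$ cut $L$ into two arcs, one of which is joined to
  $y_1$ and the other to $y_2$. Every triangle of $R'$ consists either of an edge of
  $L$ and one of $y_1, y_2$, or of a vertex of $L$ and both of them.

  If $i = 0$, then all vertices of $R$ lie on the induced paths $A$ and $A'$, so
  each of $t_1, t_2$ has only two neighbors in $R$. Since degrees in $Y$ are at least
  four, we conclude that
  \begin{equation} \label{eq:tips}
    \text{if $i=0$, then each of $t_1, t_2$ is adjacent to both $y_1$ and $y_2$.}
  \end{equation}

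  \medskip
  \noindent {\sf Case 1:} $j = 0$. If $i$ were zero, then by (\ref{eq:tips}) the five
  vertices $u, u', y_1, y_2, t_1$ would be pairwise adjacent. So $i \ge 1$. The part
  of a triangle of $R'$ which lies on $L$ is contained in $A$ or in $A'$. Since $y_1$
  and $y_2$ are adjacent to both $u$ and $u'$, the triangle faces $u$ or $u'$.

  \medskip
  \noindent {\sf Case 2:} $j = 1$ and $i = 0$. By (\ref{eq:tips}), the two arcs of
  $L$ are $A$ and $A'$. We choose the notation so that $y_1$ is joined to $A$ and
  $y_2$ to $A'$. Suppose that the non-adjacent pair is $\{u, y_1\}$. Then the
  triangle $\{u', y_2, t_1\}$ has three common neighbors, namely $u$, $y_1$ and the
  vertex next to $t_1$ on $A'$. This is impossible. By symmetry, the non-adjacent
  pair is not $\{u', y_2\}$ either. Hence the triangles formed by $y_1$ and an edge
  of $A$ face $u$, and those formed by $y_2$ and an edge of $A'$ face $u'$. Since
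  $j=1$, one of $u, u'$ is adjacent to both $y_1$ and $y_2$, and the two remaining
  triangles $\{y_1, y_2, t_1\}$ and $\{y_1, y_2, t_2\}$ face that vertex.

  \medskip
  These two cases cover all possibilities with $i + j \le 1$, so (ii) is proved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nobridge}]
  If no block is thin, then Lemma~\ref{lem:block} and (\ref{eq:blocks}) give $e(P)
  \ge 2a$, and hence $K \ge a$ by (\ref{eq:K}). So we assume that there is a thin
  block and show that $K \ge b$.

  Let $T$ be a triangle of a thin block. If $P \sm T$ has no tight component, then
  $K \ge b$ by (\ref{eq:KX}) and Lemma~\ref{lem:triangle}. Otherwise,
  Lemma~\ref{lem:earexists} provides an ear $w$ in a thin block. Its two neighbors in
  $P$ form an edge $X = \{u, u'\}$ of that block. Let $z$ be the number of tight
  components of $P \sm X$. One of them is $\{w\}$, and each of them contains an ear
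  by Lemma~\ref{lem:earexists}. By (\ref{eq:KX}),
  \begin{equation} \label{eq:final}
    K \ \ge \ \mu(u) + \mu(u') - z - 2.
  \end{equation}

  If $z = 1$, then $K \ge b$ by (\ref{eq:final}) and Lemma~\ref{lem:ear}~(ii).

  If $z = 2$, then there is an ear outside $\{w, u, u'\}$, and some triangle of $Y$
  faces it by Lemma~\ref{lem:ear}~(i). So the inequality of
  Lemma~\ref{lem:ear}~(ii) is strict, and again (\ref{eq:final}) gives $K \ge b$.

  If $z \ge 3$, then there are three pairwise non-adjacent ears. Each triangle of $Y$
  faces only one vertex, so Lemma~\ref{lem:ear}~(i) gives $3(b+2) \le 2b+8$, that is,
  $b \le 2$. Deleting the three ears from $P$ removes six edges and leaves a
  connected graph on $a-2$ vertices. Hence $e(P) \ge a + 3$, and $K \ge 3 > b$ by
  (\ref{eq:K}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  We use induction on the number of vertices. If $a = b = 0$, then $\Delta$ has eight
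  vertices, all of degree six, and is the join of two 4-cycles. So $a + b \ge 1$.

  Suppose that $K \ge \min(a,b)$. If $a \le b$, then $\gamma_2(\Delta) \le a(b-1)$
  and we may take $(p,q) = (b-1, a)$. If $a > b$, then $\gamma_2(\Delta) \le (a-1)b$
  and we may take $(p,q) = (b, a-1)$. In view of Propositions~\ref{prop:long}
  and~\ref{prop:nobridge}, we may therefore assume that $P$ has a bridge
  $\varepsilon$ and that $g(\varepsilon) \le b-1$.

  By Proposition~\ref{prop:bridge} and Lemma~\ref{lem:moves}, the contraction
  $\Delta' = \Delta/\varepsilon$ is a flag homology 3-sphere with
  \[ \gamma_1(\Delta') \, = \, \gamma_1(\Delta) - 1, \qquad
     \gamma_2(\Delta') \, = \, \gamma_2(\Delta) - g(\varepsilon). \]
  The vertex $v$ is adjacent to neither endpoint of $\varepsilon$, so it still has
  degree $b+6$ in $\Delta'$.

  Suppose that $\Delta'$ is not the join of two cycles. By induction, there are
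  integers $p, q' \ge 0$ with $p + q' = \gamma_1(\Delta) - 2$, $p \ge b-1$ and
  $\gamma_2(\Delta') \le pq'$. Since $g(\varepsilon) \le b - 1 \le p$, we get
  $\gamma_2(\Delta) \le p(q'+1)$, as required.

  Suppose finally that $\Delta'$ is the join of two cycles, with $p+4$ and $q+4$
  vertices, where $p \ge q$. Then $p + q = \gamma_1(\Delta) - 1$. The maximum degree
  in $\Delta'$ is $p+6$, so $p \ge b$. The link of the new vertex of $\Delta'$ is the
  suspension of one of the two cycles, say $D$. It contains
  $\link_\Delta(\varepsilon)$ as an induced cycle. An induced cycle of length at
  least four in the suspension of $D$ is either $D$ itself or a 4-cycle through both
  suspension vertices. If $\link_\Delta(\varepsilon) = D$, then every vertex of
  $\Delta$ outside $D$ is adjacent to all of $D$. In that case $\Delta$ is the join
  of $D$ with the link of an edge of $D$, contrary to our assumption. Hence
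  $g(\varepsilon) = 0$ and $\gamma_2(\Delta) = \gamma_2(\Delta') = pq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:degree} gives $\gamma_2 \le pq \le (p+q)^2/4 = (\gamma_1 -
  1)^2/4$. By (\ref{eq:gamma}), this is equivalent to the stated bound on the number
  of edges.
\end{proof}

\section{Face vectors and local $\gamma$-vectors}
\label{sec:char}

This section proves Theorem~\ref{thm:char} and gives an application to
subdivisions of the tetrahedron. We use the theorem of Davis and Okun
\cite[Theorem 11.2.1]{DO01}, which implies that $\gamma_2 \ge 0$ for every flag
homology 3-sphere. The realization statement is due to Gal
\cite[Section 3.2]{Ga05}; a construction is included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
  Clearly (ii) implies (i). Condition (i) implies (iii), since $\gamma_1 = a + b \ge
  0$, the Davis--Okun theorem gives $\gamma_2 \ge 0$, and Theorem~\ref{thm:main}
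  applies unless the sphere is the join of two cycles.

  It remains to show that (iii) implies (ii). The join of two cycles is the boundary
  complex of a polytope, and stellar subdivisions preserve this property. Joins
  realize the pairs $(x, p(x-p))$. Every join of two cycles has an edge with $g = 0$,
  and so does every complex which results from an edge subdivision. Therefore, by
  Lemma~\ref{lem:moves}, we can increase $\gamma_1$ at will without changing
  $\gamma_2$. This settles the case $y = 0$.

  Let $1 \le y \le (x-1)^2/4$ and let $N$ be the least positive integer with $y \le
  \lfloor N^2/4 \rfloor$. Then $N \le x-1$, so it suffices to realize the pair $(N+1,
  y)$. Let $p = \lceil (N-1)/2 \rceil$ and $q = \lfloor (N-1)/2 \rfloor$. Since $pq =
  \lfloor (N-1)^2/4 \rfloor$ and $p(q+1) = \lfloor N^2/4 \rfloor$, we have $y = pq +
  r$ for some $1 \le r \le p$.

  Start with the join of a cycle on $r+4$ vertices and a cycle on $q+4$ vertices. Let
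  $\{c, c'\}$ be an edge of the first cycle and $\{d, d'\}$ an edge of the second.
  Subdivide $\{c, d\}$. The new complex has $(\gamma_1, \gamma_2) = (r+q+1, rq)$. In
  it, $g(\{c,c'\}) = q$ and $g(\{d,d'\}) = r$, and $c$ is not adjacent to $d$. Now
  perform $p-r$ further subdivisions, the first on $\{c, c'\}$ and each later one on
  the edge joining $c$ to the newest vertex. Each of these edges has $g = q$, so we
  reach $(\gamma_1, \gamma_2) = (p+q+1, pq)$. The link of $\{d, d'\}$ has not changed,
  because none of these edges lies in a face with $d$. Subdividing $\{d, d'\}$ gives
  $(\gamma_1, \gamma_2) = (N+1, y)$.
\end{proof}

For the application we use the terminology of \cite{At12}. The local
$h$-polynomial of a homology subdivision $\Gamma$ of the 3-dimensional simplex has
the form $\xi_1 \, t(1+t)^2 + \xi_2 \, t^2$, and $(0, \xi_1, \xi_2)$ is the
\emph{local $\gamma$-vector} of $\Gamma$. Athanasiadis
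\cite[Proposition 5.7]{At12} showed that $\xi_2 \ge 0$ when $\Gamma$ is flag and
vertex-induced. We can now list the values of $\xi_2$ which occur.

\begin{corollary} \label{cor:local}
  There exists a flag vertex-induced homology subdivision $\Gamma$ of the
  3-dimensional simplex with $x+4$ vertices and $\xi_2 = y$ if and only if $x, y$
  satisfy condition {\rm (iii)} of Theorem~\ref{thm:char}. If $y > (x-1)^2/4$, then
  every such $\Gamma$ is the join of two paths.
\end{corollary}

\begin{proof}
  Given $\Gamma$, Proposition 4.6 of \cite{At12} constructs a flag homology 3-sphere
  $\Delta$, from which $\Gamma$ is recovered by deleting the four vertices of a facet.
  The proof of \cite[Proposition 5.7]{At12} shows that $\gamma_2(\Delta) = \xi_2$.
  Thus $\gamma(\Delta) = (1,x,y)$ and condition (iii) holds. If $y > (x-1)^2/4$, then
  $\Delta$ is the join of two cycles by Theorem~\ref{thm:main}. Deleting the vertices
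  of a facet from such a join leaves the join of two paths.

  Conversely, let $\Delta$ be a flag 3-sphere with $\gamma$-vector $(1,x,y)$ and fix
  one of its facets. The proof of \cite[Theorem 1.5]{At12} exhibits $\Delta$ as a
  vertex-induced subdivision of the boundary of the 4-dimensional cross-polytope. Its
  restriction $\Gamma$ to one facet of the cross-polytope is obtained from $\Delta$ by
  deleting the vertices of the fixed facet. Its restrictions to the other facets are
  cones, whose local $h$-vectors vanish. By \cite[Corollary 5.5]{At12},
  $\gamma_2(\Delta)$ is the sum of the numbers $\xi_2$ over these restrictions. Hence
  $\Gamma$ has $x+4$ vertices and $\xi_2 = y$.
\end{proof}

\section{Remarks}
\label{sec:rem}

This section records two things which the method does not achieve.

\medskip
\noindent \textbf{Manifolds.} Since $\kk$ is arbitrary, Theorem~\ref{thm:main}
applies to all flag triangulations of rational homology 3-spheres. The theorem of
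Adamaszek and Hladk\'y \cite{AH15} requires many vertices, but allows any closed
3-manifold. Our proof uses the vanishing of the first homology in
Lemma~\ref{lem:block}, and it does not answer the following question.

\begin{question}
  Does Theorem~\ref{thm:main} hold for every flag triangulation of a closed
  3-manifold, with no restriction on the number of vertices?
\end{question}

\noindent \textbf{Higher dimensions.} The count in Lemma~\ref{lem:count} works for a
flag homology sphere of any dimension. With $b = \gamma_1(\link(v))$, $a =
\gamma_1(\Delta) - b$ and $\delta(w) = \deg(v) - \deg(w)$, it gives
\[ \gamma_2(\Delta) \ = \ \gamma_2(\link(v)) + ab - \delta(P) - e(P) + a. \]
Our later arguments, however, rest on the fact that a triangle has only two common
neighbors, which is special to dimension three. We do not obtain a characterization
in dimension five or more, nor any new case of the conjectures of Nevo and Petersen
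\cite{NP11} in those dimensions.

\end{document}
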